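# From Markov categories to commutative monads on sets: functorial completeness and large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleisli categories of commutative monads on $\mathbf{Set}$ are the basic examples of gs-monoidal categories. We ask when they suffice as models, and obtain three results. First, we isolate an axiom, tautness, that holds in every causal Markov category. We prove that it is sound and complete for taut affine commutative monads on $\mathbf{Set}$, provided that some set has the free subset property. Second, this proviso is necessary. Completeness, the existence of a faithful model of Borel probability, and the existence of a monad on $\mathbf{Set}$ that generates fresh names are all equivalent to it, and hence equiconsistent with an $\omega$-Erdős cardinal. Third, we prove in ZFC that completeness fails for arbitrary Markov categories and for sub-probability kernels, and that an atomless operation forces all rational probabilities strictly between $0$ and $1$ to coincide.

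## 1 Introduction

Gs-monoidal categories are symmetric monoidal categories whose objects can be copied and discarded. They come from the theory of term graphs [3]. They are now also the language of categorical probability, under the name of copy-discard categories [2] or, when discarding is natural, Markov categories [8].

Fritz, Gadducci, Trotta and Corradini [9] show that the Kleisli category of a commutative monad is gs-monoidal. They also study *functorial completeness*, the problem of finding a class of functors that tells apart any two parallel arrows. Their answers are an oplax Yoneda embedding and, in the preorder-enriched case, lax monoidal mappings into $\mathbf{Preord}$ and $\mathbf{Rel}$. These do not preserve the tensor product, so they are not models in the sense of Lawvere [13]. Genuine models are available if the base category may vary: a small distributive Markov category embeds in the Kleisli category of a monad on a category of presheaves built from it [1, Section 2.3].

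For cartesian categories the fixed base $\mathbf{Set}$ is enough. The corresponding question for gs-monoidal categories is whether commutative monads on $\mathbf{Set}$ are enough. The difficulty is that such a monad integrates *every* function, and commutativity is Fubini's theorem for all of them. Since Sierpiński [17], well-orderings have been known to obstruct this; see [16] for a recent instance concerning monads. Fresh names and continuous distributions are accordingly modelled over functor categories [19] or quasi-Borel spaces [15].

Call a Markov category *taut* if two outputs that agree almost surely still agree in the presence of any further output. Every Markov category with conditionals is taut. Our main result, Theorem 6.3, says that the following statements are equivalent.

- Models in taut affine commutative monads on $\mathbf{Set}$ separate the arrows of every small taut Markov category.
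- The category $\mathbf{BorelStoch}$ has a faithful model in some commutative monad on $\mathbf{Set}$.
- Some nontrivial commutative monad on $\mathbf{Set}$ generates fresh names.
- Some set has the free subset property.

The last statement follows from an $\omega$-Erdős cardinal and has the same consistency strength. So a single axiom captures all the laws of a standard class of monads, and this fact is itself a large cardinal principle.

We also show, in ZFC, why restrictions are needed. Some Markov categories are not separated by commutative monads on $\mathbf{Set}$ at all, and neither is the gs-monoidal category of sub-probability kernels.

Several ingredients have earlier sources. Possible worlds with allocation of names are due to Stark [19], and have a probabilistic counterpart in Simpson's probability sheaves [18]. The relation between random points and free sets is the theme of Freiling's dart arguments [7]. Free states are adjoined by the method of Hermida and Tennent [11], used for Markov categories in [1]. The set theory that we quote is from [4, 5, 6, 12].

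### Overview

Section 2 fixes notation. Section 3 introduces taut Markov categories. Section 4 extracts free sets from fresh names, and Section 5 builds commutative monads from free sets. Section 6 proves the completeness theorem and its converse. Section 7 treats numerical probabilities, and Section 8 lists open problems. Appendix A contains a reduction used in Section 6. We work in ZFC.

## 2 Background on gs-monoidal categories and monads

**Definition 2.1.** A **gs-monoidal category** is a symmetric monoidal category with commutative comonoids $\nabla_A\colon A\to A\otimes A$ and $!_A\colon A\to I$, compatible with $\otimes$ and $I$. An arrow $f$ is **total** if $!f={!}$, and **functional** if $\nabla f=(f\otimes f)\nabla$. A **Markov category** is a gs-monoidal category in which all arrows are total. A **gs-monoidal functor** is a strong symmetric monoidal functor that preserves $\nabla$ and $!$.

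We suppress coherence isomorphisms. A *state* is an arrow out of $I$. A *wiring* is an arrow built from symmetries, duplicators and dischargers. A *marginal* of an arrow is obtained by discarding some of its outputs. We write $\mathbf{BorelStoch}$ for a small version of the Markov category of standard Borel spaces and probability kernels.

### 2.1 Commutative monads and their operations

Let $T$ be a monad on $\mathbf{Set}$, with Kleisli category $\mathbf{Set}_T$. An element $t\in T(X)$ acts on every $T$-algebra $M$ as an $X$-ary operation, whose value at $k\colon X\to M$ we write $t(k)$. Elements that act alike on all algebras are equal. The monad is commutative exactly when
$$t\big(x\mapsto t'(y\mapsto k(x,y))\big)=t'\big(y\mapsto t(x\mapsto k(x,y))\big)$$
for all $t,t',k$. In that case $\mathbf{Set}_T$ is gs-monoidal [9, Proposition 4.4].

An element $t$ is total if and only if it sends each constant family to its value. The monad is *affine* if all its elements are total, and *nontrivial* if some algebra has two distinct elements. Monads on $\mathbf{Set}$ preserve injections, so we regard $T(X_0)$ as a subset of $T(X)$ when $X_0\subseteq X$.

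**Definition 2.2.** A **model** of a gs-monoidal category $\mathcal C$ is a gs-monoidal functor $\mathcal C\to\mathbf{Set}_T$, with $T$ commutative. A class of monads **separates** $\mathcal C$ if any two distinct parallel arrows have distinct images in some model with $T$ in that class.

**Definition 2.3.** The monad $T$ is **taut** [14] if it preserves inverse images. That is, for $p\colon X\to X'$ and $X_0'\subseteq X'$, every $t\in T(X)$ with $Tp(t)\in T(X'_0)$ lies in $T(p^{-1}X_0')$.

The powerset, nonempty powerset, multiset and finite distribution monads are taut.

**Definition 2.4.** A total $\nu\in T(X)$ is **diffuse** if $\nu(k)=\nu(k')$ whenever $k,k'\colon X\to M$ differ at a single point, for every algebra $M$.

For affine $T$, this is the freshness axiom for categorical models of the $\nu$-calculus [19, 15], read in $\mathbf{Set}$.

### 2.2 Free subsets

**Definition 2.5.** A **set mapping** on $X$ is a monotone map $\gamma$ from finite subsets of $X$ to finite subsets of $X$. A subset $Y\subseteq X$ is **free** if $y\notin\gamma(V)$ for all $y\in Y$ and all finite $V\subseteq Y\setminus\{y\}$. The set $X$ has the **free subset property** if every set mapping on it has an infinite free subset.

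This is the property $\mathrm{Fr}_\omega(|X|,\omega)$ of [4, 12]: every algebra on $X$ with countably many finitary operations has an infinite subset in which no element is generated by the others. Indeed, a set mapping can be coded by countably many operations. Conversely, enumerate the term operations of an algebra, and let $\gamma(V)$ collect the values of the first $|V|$ of them at arguments from $V$.

**Theorem 2.6** ([6, 4, 5] for item 1, [12] for item 2).

1. If $\kappa\to(\omega)^{<\omega}_2$, then $\kappa$ has the free subset property. If $V=L$, the converse holds.
2. The free subset property for $\aleph_\omega$ is equiconsistent with a measurable cardinal.

The free subset property of $\kappa$ passes down to $L$, since an infinite free set amounts to an infinite branch of a tree. Thus the existence of a set with this property is equiconsistent with an $\omega$-Erdős cardinal. In particular it is not provable in ZFC, if ZFC is consistent.

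## 3 Taut Markov categories

An arrow $\pi\colon\Theta\to A\otimes A\otimes E$ is **diagonal** if it factors through $\nabla_A\otimes\mathrm{id}_E$. Equivalently, $\delta\pi=\pi$, where the wiring $\delta$ replaces the second output by a copy of the first. The case $E=I$ is included.

**Definition 3.1.** A Markov category is **taut** if every $\pi\colon\Theta\to A\otimes A\otimes E$ whose marginal on $A\otimes A$ is diagonal is itself diagonal.

**Example 3.2.** The causality axiom [8, 10] says that if $h_1$ and $h_2$ are almost surely equal with respect to $gf$, then their defining equation remains true when the output of $f$ is kept as an extra output. Take for $f$ the arrow $\pi$, for $g$ the projection to $A\otimes A$, and for $h_1,h_2$ the two projections to $A$. A marginal of the resulting equation is $\delta\pi=\pi$. So causal Markov categories are taut. They include all Markov categories with conditionals, such as $\mathbf{BorelStoch}$, and the category of all measurable spaces and Markov kernels [8, Proposition 11.34, Example 11.35].

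**Proposition 3.3.** *A gs-monoidal category separated by taut affine commutative monads is a taut Markov category.*

*Proof.* Let $T$ be such a monad and let $\Delta\subseteq A\times A$ be the diagonal. An arrow into $A\times A\times E$ in $\mathbf{Set}_T$ is diagonal exactly when it takes values in $T(\Delta\times E)$. The set $\Delta\times E$ is the inverse image of $\Delta$ under the projection, so $\mathbf{Set}_T$ is a taut Markov category. Totality and diagonality are equations, so a separating family of models preserves and jointly reflects them. ∎

Some additional axiom is needed even if all commutative monads are allowed.

**Proposition 3.4.** *There is a countable Markov category that is not separated by commutative monads on $\mathbf{Set}$.*

*Proof.* Let the objects be the powers $A^{\otimes n}$. Let the arrows $A^{\otimes n}\to A^{\otimes m}$ be the unital linear maps $\mathbb Q[y_1,\dots,y_m]\to\mathbb Q[x_1,\dots,x_n]$, with duplicators given by multiplication. This is a Markov category. Consider the countable Markov subcategory generated by the state
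$$p(\varphi)=\varphi(0,0,0)+\partial_y\partial_z\varphi(0,0,0),\qquad\varphi\in\mathbb Q[x,y,z],$$
and by the arrow $h\colon A\otimes A\to A$ that substitutes the product of its two inputs.

Let $\pi_1$ and $\pi_2$ sample $(x,y,z)$ from $p$ and return $(x,y,h(x,z))$ and $(x,y,h(y,z))$ respectively. Then
$$\pi_1(\psi)=\psi(0,0,0),\qquad \pi_2(\psi)=\psi(0,0,0)+\partial_3\psi(0,0,0).$$
These states are distinct. Both are diagonal, since they vanish on the ideal $(x-y)$.

Let $F$ be a model and $X=F(A)$. Then $F(\pi_1)$ and $F(\pi_2)$ lie in $T(\Delta\times X)$. Let $r\colon X^3\to(\Delta\times X)+1$ be the identity on $\Delta\times X$ and collapse the rest. For each $(x,y,z)$, the two ways of applying $F(h)$ agree after $r$. This is clear if $x=y$, and follows from totality of $F(h)$ if $x\ne y$. Hence $Tr$ identifies $F(\pi_1)$ and $F(\pi_2)$. As $Tr$ is injective on $T(\Delta\times X)$, they are equal. ∎

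## 4 Fresh names yield free subsets

**Definition 4.1.** A **freshness structure** in a gs-monoidal category consists of total arrows $\nu\colon I\to A$, $\ e\colon A\otimes A\to B$ and $\mathsf t,\mathsf f\colon I\to B$ such that
$$e\nabla_A=\mathsf t\,!_A,\qquad (e\otimes\mathrm{id}_A)(\mathrm{id}_A\otimes\nabla_A\nu)=(\mathsf f\,!_A)\otimes\nu .$$

The second equation says that comparing a given $x$ with a sample from $\nu$ returns $\mathsf f$, even if the sample is kept.

**Example 4.2.** In $\mathbf{BorelStoch}$, take Lebesgue measure on $[0,1]$, the equality test, and the two truth values. In $\mathbf{Set}_T$, any diffuse $\nu$ forms a freshness structure with the equality test and the two truth values.

**Lemma 4.3.** *Consider a freshness structure in $\mathbf{Set}_T$ with $\nu\in T(X)$, an algebra $M$, and a map $\ell\colon B\to M$. Suppose that $k,k'\colon X\to M$ agree except at a point $a$, where $k(a)=\mathsf t(\ell)$ and $k'(a)=\mathsf f(\ell)$. Then $\nu(k)=\nu(k')$.*

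*Proof.* Evaluate the second equation at the input $a$. Apply both sides to the family that sends $(b,y)$ to $\ell(b)$ if $y=a$, and to $k(y)$ otherwise. Since $e$ and $\mathsf f$ are total and $e(a,a)=\mathsf t$, the results are $\nu(k)$ and $\nu(k')$. ∎

**Theorem 4.4.** *Let $T$ be a commutative monad on $\mathbf{Set}$. If a freshness structure in $\mathbf{Set}_T$ has $\nu\in T(X)$ and $\mathsf t\neq\mathsf f$, then $X$ has the free subset property.*

*Proof.* Work in the algebra $M=T(B)$ and write $\int_xk(x)$ for $\nu(k)$. By Lemma 4.3, the integral is unchanged when finitely many values $\mathsf t$ are replaced by $\mathsf f$. The set $X$ is nonempty, since a total nullary operation would make all elements of $M$ equal.

*Integrating over sequences.* Call a function $k$ on $X^\omega$ *finitary* if every sequence has a finite prefix that determines the value of $k$. The prefixes that do not determine the value then form a well-founded tree. For finitary $k\colon X^\omega\to M$, define $E(k)$ by recursion on the rank of this tree. If $k$ is constant, $E(k)$ is its value, and otherwise
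$$E(k)=\int_xE\big(s\mapsto k(xs)\big).\tag{1}$$
By totality, (1) holds for constant $k$ too. If $s\mapsto(k_x(s))_{x\in X}$ is finitary as a map into $M^X$, then
$$\int_xE(k_x)=E\Big(s\mapsto\int_xk_x(s)\Big).\tag{2}$$
This is proved by induction on the rank of that map: expand each $E(k_x)$ by (1), exchange the two integrals, and apply the induction hypothesis.

*A set mapping without free sets.* Suppose that $\gamma$ has no infinite free subset. We may assume that $V\subseteq\gamma(V)$ for all $V$. A position $i$ in a finite sequence $r$ is *bound* if $r_i\in\gamma(\{r_j:j\neq i\})$. Call $r$ *free* if it has no bound position. A sequence with a non-free subsequence is not free.

Every $s\in X^\omega$ has a non-free prefix, since otherwise its entries would form an infinite free set. Let $s^*$ be the shortest one. Let $c(s)$ be the least bound position of $s^*$, counting from $0$, and put
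$$k_n(s)=\mathsf t\ \text{ if }c(s)\geq n,\qquad k_n(s)=\mathsf f\ \text{ otherwise.}$$

The finite sequences whose proper prefixes are all free form a well-founded tree. We prove by induction on this tree that each such $h$, of length $n$, satisfies
$$E\big(s\mapsto k_n(hs)\big)=\mathsf f.\tag{3}$$
If $h$ is not free, then $(hs)^*=h$. So $c(hs)<n$ for all $s$, and (3) holds.

Suppose that $h$ is free. For every $x$, the sequence $(hxs)^*$ is a prefix of $hxs^*$, because $hxs^*$ contains the non-free sequence $s^*$. Hence $k_n(hxs)$ and $k_{n+1}(hxs)$ depend on $s$ only through $s^*$, and (2) applies to both families.

Fix $s$. The two values differ only if $c(hxs)=n$, in which case they are $\mathsf t$ and $\mathsf f$. Such an $x$ belongs to the finite set obtained by applying $\gamma$ to the entries of $h$ and $s^*$. Therefore $\int_xk_n(hxs)=\int_xk_{n+1}(hxs)$. By (1), (2) and the induction hypothesis,
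$$E\big(s\mapsto k_n(hs)\big)=\int_xE\big(s\mapsto k_{n+1}(hxs)\big)=\int_x\mathsf f=\mathsf f .$$

This proves (3). For the empty sequence it says $E(k_0)=\mathsf f$. But $k_0$ is constantly $\mathsf t$, a contradiction. ∎

## 5 Free subsets yield commutative monads

We first treat Markov categories in a convenient form. Section 6 reduces the general case to this one.

**Definition 5.1.** A **sorted** Markov category is a small strict Markov category whose objects are the finite lists over a set of **sorts**, with concatenation as tensor product, together with a non-functional state $u_A$ on each sort $A$. For a list $L$, let $u_L$ be the tensor product of these states. The **graph** of $f\colon L\to K$ is the state $\Gamma(f)=(\mathrm{id}\otimes f)\nabla_Lu_L$.

**Theorem 5.2.** *Let $\Omega$ have the free subset property, and let $\mathcal D$ be a taut sorted Markov category. There are a nontrivial taut affine commutative monad $T$ on $\mathbf{Set}$ and a model $F\colon\mathcal D\to\mathbf{Set}_T$ such that*

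1. *$F(A)\cong\Omega$ and $F(u_A)$ is diffuse, for each sort $A$;*
2. *$F(f)=F(f')$ implies $\Gamma(f)=\Gamma(f')$, for parallel $f,f'$.*

The idea is to run an arrow on *names* while recording their joint distribution in $\mathcal D$. An output that equals the value of an existing name returns that name. Any other output receives a new name, chosen nondeterministically from an infinite supply. Two programs are identified when they agree for all sufficiently free supplies.

### 5.1 Stores

A **name** is a pair $(\xi,A)$ of an **address** $\xi\in\Omega$ and a sort $A$. Let $H$ be a finite set of **ports**, each carrying a sort. Lists of sorts are regarded as such sets. We write $N^H$ for the set of sort-preserving maps from $H$ to names. A **wire** is a name or a port.

**Definition 5.3.** A **store** $\rho$ over $H$ assigns to each finite tuple $a$ of wires a state $\rho(a)$ of the corresponding list of sorts. Copying, deleting and permuting entries of $a$ must amount to composing $\rho(a)$ with the same wiring. Wires $a,b$ of the same sort **coincide** if $\rho(a,b)$ is diagonal. We require two conditions.

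1. No two distinct names coincide.
2. There is a finite $W\subseteq\Omega$, called a **base**, with the following property. If a name $z$ of sort $A$ has its address outside $W$ and does not occur in the tuple $c$, then $\rho(z,c)=u_A\otimes\rho(c)$.

A **world** is a store without ports. A **configuration** is a pair $(\rho,Y)$ of a store and an infinite set $Y\subseteq\Omega$ disjoint from some base of $\rho$.

**Lemma 5.4.** *In a store, coincidence is an equivalence relation, and replacing an entry of a tuple by a coinciding wire does not change its state. A name with address outside a base coincides with no other wire.*

*Proof.* If $a$ and $b$ coincide, tautness gives $\rho(a,b,c)=\rho(a,a,c)$ for all tuples $c$. Deleting the first entry gives $\rho(b,c)=\rho(a,c)$. This implies transitivity, and reflexivity and symmetry are clear.

If a name outside the base coincides with another wire $b$, then $u_A\otimes\rho(b)$ is diagonal. Its two marginals then agree, so $u_A\otimes u_A=\nabla u_A$. This contradicts the choice of $u_A$. ∎

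By the same computation, giving all names independent states $u_A$ defines a world $w_0$ with empty base.

We use three constructions on stores.

*Restriction.* If $\rho$ is a store over $H\sqcup K$, then $\rho|_H$ forgets the ports in $K$. The world $|\rho|$ forgets all ports.

*Application.* Let $\rho$ be a store over $H$, let $f\colon L\to K$ be an arrow, and let $a$ be a tuple of wires of sorts $L$. The store $\rho\cdot f(a)$ over $H\sqcup K$ is determined by
$$(\rho\cdot f(a))(c,K)=(\mathrm{id}\otimes f)\,\rho(c,a)$$
for tuples $c$ of wires of $\rho$. Its restriction to $H$ is $\rho$, since $f$ is total. Adding the addresses occurring in $a$ to a base of $\rho$ gives a base.

*Naming.* Let $(\rho,Y)$ be a configuration over $H\sqcup K$. A **naming** of $H$ from $Y$ is an element $h\in N^H$ with these properties:

- a port that coincides with a name is sent to that name;
- the remaining ports are sent to names with addresses in $Y$, which we call **new**;
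- two of the remaining ports receive the same name if they coincide, and different addresses otherwise.

Namings exist because $Y$ is infinite. Let $U(h)$ be the set of new addresses. Define a store $\rho[h]$ over $K$ by $\rho[h](c)=\rho(\theta c)$. Here $\theta$ replaces each new name $h_i$ by the port $i$, and fixes the other wires.

By Lemma 5.4 the choice of $i$ does not matter. Distinct names do not coincide in $\rho[h]$, since $\theta$ sends them to wires that do not coincide in $\rho$. If $W$ is a base of $\rho$, then $W\cup U(h)$ is a base of $\rho[h]$ and contains all addresses of $h$.

**Lemma 5.5.** *Let $(\rho,Y)$ be a configuration over $H\sqcup K$.*

1. *The namings of $H$ depend only on $(\rho|_H,Y)$, and $|\rho[h]|=(\rho|_H)[h]$.*
2. *A pair $(h,k)$ is a naming of $H\sqcup K$ from $Y$ if and only if $h$ is a naming of $H$ from $Y$ and $k$ is a naming of $K$ in $\rho[h]$ from $Y\setminus U(h)$. In that case $\rho[h,k]=\rho[h][k]$.*

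*Proof.* The first item is immediate from the definitions. For the second, a port of $K$ coincides with a name $z$ in $\rho[h]$ exactly when it coincides with $\theta z$ in $\rho$. So both procedures treat a coincidence class of $\rho$ containing a port of $K$ in the same way. If the class contains a name, they assign that name. If it contains no name but contains a port $i\in H$, they assign $h_i$. All other such classes receive distinct addresses from $Y\setminus U(h)$. The two resulting substitutions agree up to coincidence, so they give the same store. ∎

### 5.2 Tests

A **test** is a predicate $\varphi(w,Y)$ on configurations in which $w$ is a world. For a configuration $(\rho,Y)$ over $H$ and a family of tests $\Phi=(\varphi_h)_{h\in N^H}$, write
$$\langle\rho,Y\rangle\Phi\quad:\Longleftrightarrow\quad\varphi_h\big(\rho[h],\,Y\setminus U(h)\big)\text{ holds for some naming $h$ of $H$ from $Y$.}$$
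For $f\colon L\to H$ and $x\in N^L$, define a test $[f,x]\Phi$. It holds at $(w,Y)$ if and only if $Y$ contains no address of $x$ and $\langle w\cdot f(x),Y\rangle\Phi$.

**Lemma 5.6.** *Let $(\rho,Y)$ be a configuration over $H$, and let $f\colon L\to K$. Let $a$ be a tuple of wires of sorts $L$ whose names have addresses outside $Y$. Write $a[h]$ for the result of replacing each port $i$ in $a$ by $h_i$. Then, for all tests $\varphi_{h,k}$,*
$$\langle\rho,Y\rangle\Big([f,a[h]]\,(\varphi_{h,k})_k\Big)_h\iff\langle\rho\cdot f(a),Y\rangle\,(\varphi_{h,k})_{h,k}.$$

*Proof.* The stores $\rho$ and $\rho\cdot f(a)$ have the same namings $h$ of $H$. For each of them, $Y\setminus U(h)$ avoids the addresses of $a[h]$. The tuple $\theta(a[h])$ coincides entrywise with $a$, so $\rho[h]\cdot f(a[h])=(\rho\cdot f(a))[h]$. Now apply Lemma 5.5(2). ∎

**Definition 5.7.** Let $\gamma$ be a set mapping on $\Omega$. A configuration $(\rho,Y)$ is **$\gamma$-generic** if $\rho$ has a base $W$ disjoint from $Y$ such that
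$$\xi\notin\gamma(W\cup V)\qquad\text{for all $\xi\in Y$ and all finite $V\subseteq Y\setminus\{\xi\}$.}$$
A property holds **generically** if there is one $\gamma$ such that it holds for all $\gamma$-generic configurations, over all the sets of ports concerned.

Taking unions of set mappings shows that a finite conjunction of generic properties is generic. Restriction preserves $\gamma$-genericity.

**Lemma 5.8.**

1. *For each $\gamma$ there is a $\gamma$-generic configuration $(w_0,Y)$.*
2. *Given $\gamma$, $f$ and a tuple of names $x$, it holds generically that $Y$ avoids the addresses of $x$ and $(\rho\cdot f(x),Y)$ is $\gamma$-generic.*
3. *Given set mappings $\gamma_h$ for $h\in N^H$, the following holds generically for configurations whose ports include $H$. For every naming $h$ of $H$, the configuration $(\rho[h],Y\setminus U(h))$ is $\gamma_h$-generic.*

*Proof.* The first item is the free subset property. For the second, let $W_x$ be the set of addresses of $x$, and use the set mapping $V\mapsto\gamma(V\cup W_x)\cup W_x$.

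For the third, put
$$\gamma(V)=\bigcup\{\gamma_h(V):\text{all addresses of $h$ lie in $V$}\}.$$
The union is finite because the sorts of $H$ are fixed. Let $(\rho,Y)$ be $\gamma$-generic with base $W$, let $h$ be a naming, and put $U=U(h)$. For $\xi\in Y\setminus U$ and finite $V\subseteq Y\setminus(U\cup\{\xi\})$, we have
$$\gamma_h(W\cup U\cup V)\subseteq\gamma(W\cup U\cup V),$$
and the right side does not contain $\xi$. So the base $W\cup U$ witnesses the claim. ∎

Write $\varphi\approx\psi$ if the two tests agree generically. The tests we need are those that are unaffected by naming values which the test is not told about.

**Definition 5.9.** A test $\varphi$ is **stable** if, generically for configurations over arbitrary sets of ports,
$$\langle\rho,Y\rangle(\varphi)_h\iff\varphi(|\rho|,Y).$$
Here $(\varphi)_h$ is the constant family.

The constant tests $\top$ and $\bot$ are stable, since namings exist. By Lemma 5.8(1), $\top\not\approx\bot$.

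**Lemma 5.10.** *Let $\Phi=(\varphi_h)_{h\in N^H}$ be a family of stable tests. Generically for configurations over $H\sqcup K$, with $K$ arbitrary,*
$$\langle\rho,Y\rangle(\varphi_h)_{h,k}\iff\langle\rho|_H,Y\rangle\Phi .$$

*Proof.* By Lemma 5.5(2), the left side says that $\langle\rho[h],Y\setminus U(h)\rangle(\varphi_h)_k$ holds for some naming $h$ of $H$. Let $\gamma_h$ witness the stability of $\varphi_h$, and apply Lemma 5.8(3). Generically, this condition is then equivalent to $\varphi_h(|\rho[h]|,Y\setminus U(h))$. Lemma 5.5(1) gives the right side. ∎

Let $M$ be the set of stable tests modulo $\approx$.

**Proposition 5.11.** *For $f\colon L\to H$ and $x\in N^L$, the construction $[f,x]$ induces an $N^H$-ary operation on $M$. These operations satisfy the following equations, where $\sigma$ is a wiring:*
$$[\sigma,x]\Phi=\varphi_{\sigma x},\tag{4}$$
$$[f,x]\big([f',y]\Phi\big)_y=[f'f,x]\Phi,\tag{5}$$
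$$[f,x]\big([f',x'](\varphi_{y,y'})_{y'}\big)_y=[f\otimes f',xx']\Phi=[f',x']\big([f,x](\varphi_{y,y'})_{y}\big)_{y'}.\tag{6}$$

*Proof.* By Lemma 5.8(2) and (3), replacing each $\varphi_h$ by an equivalent test replaces $[f,x]\Phi$ by an equivalent test.

Suppose that all $\varphi_h$ are stable. Generically, for $\rho$ over any $K$, Lemmas 5.6, 5.8(2) and 5.10 give
$$\langle\rho,Y\rangle\big([f,x]\Phi\big)_k\iff\langle\rho\cdot f(x),Y\rangle(\varphi_h)_{k,h}\iff\langle|\rho|\cdot f(x),Y\rangle\Phi .$$
The last statement is $[f,x]\Phi$ evaluated at $(|\rho|,Y)$. So $[f,x]\Phi$ is stable.

For (4), every port of $w\cdot\sigma(x)$ coincides with the corresponding entry of $\sigma x$. The only naming is $\sigma x$. It uses no new address and returns the world $w$.

For (5), let $f'\colon H\to K$. By Lemma 5.6, the left side at a generic $(w,Y)$ is
$$\langle w\cdot f(x)\cdot f'(H),Y\rangle(\varphi_k)_{y,k}.$$
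The restriction of this store to $K$ is $w\cdot(f'f)(x)$, so Lemmas 5.8(2) and 5.10 give the right side.

For (6), apply Lemma 5.6 and the equalities
$$w\cdot f(x)\cdot f'(x')=w\cdot(f\otimes f')(xx')=w\cdot f'(x')\cdot f(x).\qquad∎$$

### 5.3 The monad

*Proof of Theorem 5.2.* For a set $Z$, let $T(Z)$ be the least set of maps $M^Z\to M$ that contains the projections and is closed under the operations $[f,x]$, applied pointwise. Its elements are denoted by well-founded terms with variables in $Z$, and substitution makes $T$ a monad.

By (6) the generating operations commute with one another. By induction on terms, $T$ is commutative. Taking $f'={!}$ in (5) and using (4) shows that the generating operations are total, so $T$ is affine. It is nontrivial because $\top\ne\bot$ in $M$. Also $T(\emptyset)=\emptyset$, since no generating operation is nullary.

Put $F(L)=N^L$ and $F(f)(x)=[f,x]$. Equations (4)–(6) say that $F$ preserves wirings, composition and tensor products. So $F$ is a model.

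*Diffuseness.* The port of $w\cdot u_A$ is independent of all names, so by the computation in Lemma 5.4 it coincides with none. It therefore receives an address in $Y$. Generically $Y$ avoids the address of any given name $a$. Hence the operation $F(u_A)$ on $M$ does not depend on its argument at $a$. This is an identity between terms, so it holds in $T$ and in all $T$-algebras.

*Separation.* Let $f,f'\colon L\to H$, and let $x\in N^L$ consist of distinct names. Define tests by
$$\varphi_y(w,Y)\quad:\Longleftrightarrow\quad w(x,y)=\Gamma(f).$$
They are stable: if $Y$ avoids the addresses of $x$ and $y$, no naming from $Y$ changes the state of $(x,y)$.

If $Y$ avoids the addresses of $x$, every naming $y$ in $w_0\cdot f'(x)$ produces a world in which $(x,y)$ has state $\Gamma(f')$. Thus $[f',x]\Phi$ holds at $(w_0,Y)$ if and only if $\Gamma(f')=\Gamma(f)$. In particular $[f,x]\Phi$ holds there. If $F(f)=F(f')$, these two tests agree generically, and Lemma 5.8(1) gives $\Gamma(f)=\Gamma(f')$.

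*Tautness.* Let $t\in T(Z)$, let $p\colon Z\to Z'$, and suppose $Tp(t)\in T(Z_0')$. Put $Z_0=p^{-1}Z_0'$, and fix a term for $t$. By induction on this term, each configuration $(w,Y)$ has a set of *outcomes* $(z,w',Y')$ with the following property. For every family of tests $(\varphi_z)$, the test $t(\varphi_z)_z$ holds at $(w,Y)$ exactly when $\varphi_z(w',Y')$ holds for some outcome.

Take $\varphi_z=\bot$ on $Z_0$ and $\varphi_z=\top$ elsewhere. This family factors through $p$, by a map that is constantly $\bot$ on $Z'_0$. So $t(\varphi_z)_z=\bot$ in $M$. It follows that $Z_0$ is nonempty, and that generically all outcomes have $z\in Z_0$. Hence $t\colon M^Z\to M$ depends only on its arguments in $Z_0$. Substituting along a retraction $Z\to Z_0$ shows that $t\in T(Z_0)$. ∎

## 6 On functorial completeness

The next lemma is proved in Appendix A.

**Lemma 6.1.** *Let $\mathcal C$ be a small taut Markov category with an object $A_0$. Let $\mathcal C_0$ be the full subcategory of objects that receive an arrow from $A_0$. There are a taut sorted Markov category $\mathcal D$ and a gs-monoidal functor $J\colon\mathcal C_0\to\mathcal D$ with the following property. If $f,f'\colon A\to B$ lie in $\mathcal C_0$, there is an arrow $A\to A_0$, and $\Gamma(Jf)=\Gamma(Jf')$, then $f=f'$.*

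**Theorem 6.2 (completeness).** *Suppose that some set has the free subset property. A small gs-monoidal category is separated by taut affine commutative monads on $\mathbf{Set}$ if and only if it is a taut Markov category. In that case, if every object has a state, there is a single faithful model in such a monad.*

*Proof.* One direction is Proposition 3.3. For the other, let $f\ne f'$ be parallel arrows with domain $A_0$. Composing the functors of Lemma 6.1 and Theorem 5.2 gives a model $F$ of $\mathcal C_0$ with $F(f)\neq F(f')$.

Extend $F$ to $\mathcal C$ by sending all other objects to $\emptyset$. No arrow leads out of $\mathcal C_0$, and $A\otimes B$ lies in $\mathcal C_0$ exactly when both factors do. So every arrow and equation required of a model either lies in $\mathcal C_0$ or has empty domain.

If every object has a state, take $A_0=I$. Then $\mathcal C_0=\mathcal C$, and Lemma 6.1 applies to all parallel pairs. ∎

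**Theorem 6.3.** *The following statements are equivalent.*

1. *Some set has the free subset property.*
2. *Taut affine commutative monads on $\mathbf{Set}$ separate every small taut Markov category.*
3. *Commutative monads on $\mathbf{Set}$ separate every small Markov category with conditionals.*
4. *$\mathbf{BorelStoch}$ has a faithful model in a commutative monad on $\mathbf{Set}$.*
5. *Some nontrivial commutative monad on $\mathbf{Set}$ has a diffuse operation.*

*In particular, each of them is equiconsistent with an $\omega$-Erdős cardinal.*

*Proof.* Theorem 6.2 gives (1)⇒(2), and Example 3.2 gives (2)⇒(3). For (1)⇒(4), use the construction above with $A_0=I$. It is faithful on the nonempty spaces, and arrows out of the empty space are unique. For (1)⇒(5), apply Theorem 5.2 to the powers of a two-element set in $\mathbf{BorelStoch}$, with one sort and the fair coin as its state.

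By Example 4.2, each of (3), (4) and (5) provides a freshness structure in some $\mathbf{Set}_T$ with $\mathsf t\ne\mathsf f$. Theorem 4.4 then gives (1). ∎

Theorems 4.4 and 5.2 refer to the same set, so they also determine where fresh names can live.

**Corollary 6.4.** *A set is the arity of a diffuse operation of a nontrivial commutative monad on $\mathbf{Set}$ if and only if it has the free subset property. For $\aleph_\omega$, this is equiconsistent with a measurable cardinal.* ∎

Finally, consider a *Markov theory*, given by sorts, generating arrows and equations between string diagrams. Call an equation *derivable* if it follows from the theory by the laws of Markov categories and the rule in Definition 3.1.

**Corollary 6.5.** *If some set has the free subset property, an equation is derivable in a Markov theory exactly when it holds in all models of the theory in taut affine commutative monads on $\mathbf{Set}$. Otherwise, this fails already for the finite theory of Definition 4.1.*

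*Proof.* String diagrams modulo derivable equality form a taut Markov category, to which Theorem 6.2 applies. If no set has the free subset property, then $\mathsf t=\mathsf f$ holds in all models of Definition 4.1, by Theorem 4.4. It is not derivable, since it fails in $\mathbf{BorelStoch}$. ∎

## 7 Diffuse operations collapse probabilities

The models of Section 6 interpret a two-element space by a large set of names. We now show that it cannot be interpreted by its two points, and that partial kernels have no faithful model. No large cardinal hypothesis is used in this section.

Let $T$ be a commutative monad with a diffuse operation $\int$ whose arity is an ordinal $\kappa$. We may assume $\kappa>0$, since otherwise $T$ is trivial. Iterated integrals are invariant under permutations of the variables, and ignore tuples with a repeated entry. Therefore
$$m_n(a_1,\dots,a_n)=\int_{x_1}\cdots\int_{x_n}a_{i(x)},\qquad i(x)=\text{the first position of }\min x,$$
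is a symmetric total operation.

**Lemma 7.1.** *Let $c$ be a total operation whose arity is a group $G$ of order $n$. Then*
$$m_n\big(g\mapsto c(h\mapsto a_{gh})\big)=m_n(a).$$
*The operations $m_n$ make every algebra a convex space over $\mathbb Q$, on which all operations of $T$ are affine.*

*Proof.* Exchange $m_n$ and $c$, then use the symmetry of $m_n$ and the totality of $c$. In particular, a translation-invariant $c$ equals $m_n$. Taking $G=\mathbb Z/n\times\mathbb Z/k$ gives $m_{nk}=m_n(m_k,\dots,m_k)$.

Define $\sum_i(n_i/n)a_i$ by applying $m_n$ to the list in which $a_i$ occurs $n_i$ times. The identity just proved, together with symmetry and totality, makes this well defined and associative. Operations of $T$ are affine because they commute with each $m_n$. ∎

**Theorem 7.2.** *In every $T$-algebra, $\lambda a+(1-\lambda)b$ has the same value for all rational $\lambda$ with $0<\lambda<1$.*

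*Proof.* Let $P$ be the set of total elements of $T(\{0,1\})$, viewed as binary operations with $p=p(1,0)$. It is closed under $\int$ and the $m_n$. Put $pq=p(q,0)$ and $\bar p=p(0,1)$.

By commutativity of $T$, the product on $P$ is commutative and commutes with total operations in each variable. It is associative, with unit $1$ and zero $0$. Commutativity of $T$ also gives
$$m_2(p,\bar p)=p\big(m_2(1,0),m_2(0,1)\big)=m_2(0,1).\tag{7}$$

*Linearisation.* Let $P\to R$ be the universal affine map to a rational vector space, with the image of $0$ as origin. It identifies $p$ and $q$ exactly when $m_2(p,r)=m_2(q,r)$ for some $r\in P$. To see this, take the group completion of the cone on $P$. There $p$ and $q$ are identified when $p+sr=q+sr$ for some $r$ and some $s>0$. The weight $s$ can be increased. It can also be halved, since $2p+sr=p+q+sr=2q+sr$. So it can be taken to be $1$.

The product makes $R$ a commutative $\mathbb Q$-algebra. The set $\mathbb B=\{p-q:p,q\in P\}\subseteq R$ is convex and symmetric, its multiples cover $R$, and $\mathbb B\cdot\mathbb B\subseteq2\mathbb B$.

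Call a function *bounded* if its values lie in a single multiple of $\mathbb B$. For such a function, written as $s(p(x)-q(x))$ with $p,q\colon\kappa\to P$, put
$$\int s(p-q)=s\Big(\int p-\int q\Big).$$
This is well defined, because $\int$ is affine and the witnesses $r$ above can be chosen pointwise and integrated. The extended integral is $R$-linear, ignores single points and satisfies Fubini. It sends $s\mathbb B$-valued functions into $s\mathbb B$.

*Every function is bounded.* Square brackets denote indicator functions. For $\alpha\le\kappa$, put
$$Q_n(\alpha)=\int_{x_1}\cdots\int_{x_n}[\min x<\alpha]\in\mathbb B.$$
Let $n_0=1$ and $n_{j+1}=(2^{j+3}-1)n_j$. We show by induction on $\alpha$ that
$$Q_{n_j}(\alpha)\in2^{-j-2}\,\mathbb B\quad\text{for all }j.\tag{8}$$
For tuples $x$ of length $n_j$ and $y$ of length $n_{j+1}$, we have
$$[\min x<\alpha]=[\min y<\min x<\alpha]+[\min x<\alpha,\ \min x\le\min y].$$
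Integrating the first summand over $y$ gives $[\min x<\alpha]\,Q_{n_{j+1}}(\min x)$. By the induction hypothesis this lies in $2^{-j-3}\mathbb B$, and so does its integral over $x$. By symmetry, and because ties are ignored, the second summand has integral
$$\frac{n_j}{n_j+n_{j+1}}\,Q_{n_j+n_{j+1}}(\alpha)\in2^{-j-3}\,\mathbb B.$$
This proves (8).

Taking $\alpha=\kappa$ and $j=0$ gives $1\in\frac14\mathbb B$. So $v\in s\mathbb B$ implies $v=v\cdot1\in\frac s2\mathbb B$. Hence $R=\mathbb B$.

*The algebra $R$ is zero.* Put $\mu(\alpha)=\int_{x<\alpha}1$. Since all functions are bounded, we may define by recursion
$$G(\alpha)=1+\int_{x<\alpha}G(x)^2.$$
We show by induction that $(1-\mu(\alpha))G(\alpha)=1$ for all $\alpha\le\kappa$. Split a double integral into the regions $x<y$ and $y\le x$:
$$\mu(\alpha)\big(G(\alpha)-1\big)=\int_{y<\alpha}\int_{x<\alpha}G(x)^2=\int_{y<\alpha}\big(G(y)-1\big)+\int_{x<\alpha}\mu(x)G(x)^2 .$$
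For $x<\alpha$, the induction hypothesis gives $G(x)+\mu(x)G(x)^2=G(x)^2$. So the right side equals $G(\alpha)-1-\mu(\alpha)$, which proves the claim. Since $\mu(\kappa)=1$, we obtain $0=1$ in $R$.

*Conclusion.* There is now an $r\in P$ with $m_2(0,r)=m_2(1,r)$, and therefore $m_3(0,r,\bar r)=m_3(1,r,\bar r)$. By (7), this says that the weights $\frac13$ and $\frac23$ give the same mixture of $0$ and $1$. Then so do all rational weights between them.

Mixing with $0$ shows that the mixture is constant on $[\theta/3,2\theta/3]$ for every rational $\theta\in(0,1]$. These overlapping intervals cover $(0,\frac23]$, and $[\frac13,1)$ is handled symmetrically. The resulting equalities hold in $T(\{0,1\})$, hence in all algebras. ∎

**Corollary 7.3.**

1. *Suppose that a model of $\mathbf{BorelStoch}$ interprets the space $2$ by a two-element set, and its two points by the elements of that set. Then it identifies the coins of bias $\frac12$ and $\frac14$.*
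2. *Every model of the gs-monoidal category of standard Borel spaces and sub-probability kernels identifies the scalars $\frac12$ and $\frac14$.*

*Proof.* In both cases let $F$ be the model, let $\nu$ be the image of Lebesgue measure, and let $c$ be the image of the fair coin.

1\. By Lemma 4.3, $\nu$ is diffuse. Negation and conjunction are determined by their values at points, so $F$ sends them to the usual functions. Thus $c$ is symmetric, and $c=m_2$ by Lemma 7.1. The coin of bias $\frac14$ is the conjunction of two fair coins, so Theorem 7.2 applies.

2\. Put $B=F(2)$, and let $w,o\in T(1)$ be the images of the scalars $\frac12$ and $0$. We must prove $w=w^2$.

If $|B|\le1$, the two projections $B\times B\to B$ agree, and so $\mathsf t=\mathsf f$. Composing with the kernel $2\to I$ of weights $\frac12$ and $\frac14$ gives the claim. Assume therefore that $|B|\geq2$.

Let $q\colon B\times B\to T(1)$ interpret the kernel $2\otimes2\to I$ that has weight $1$ on the diagonal and $0$ elsewhere. The equations between these kernels give
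$$q(z,z)=1,\qquad q(z,z')\,\eta(z)=q(z,z')\,\eta(z'),\qquad o\,\eta(z)=o\,\eta(z'),\qquad c\big(z'\mapsto q(z,z')\big)=w.$$
So $o$ acts as a constant map on every algebra, and so does $q(z,z')$ for $z\ne z'$. Two scalars $s,o$ that act as constants are equal, since $s=s\cdot o=o\cdot s=o$. Thus $q(z,z')=o$ for $z\ne z'$.

Let $d$ interpret the kernel $2\to I$ of weight $1$ at true and $0$ at false. Apply Lemma 4.3 with $\ell(b)=d(b)\cdot a$. It shows that any value $a$ at a single point can be replaced by $o\cdot a$, which does not depend on $a$. Hence $\nu$ is diffuse.

If $B$ has $n$ elements, identify it with a cyclic group and apply Lemma 7.1 to the family $(1,o,\dots,o)$. This gives $w=\frac1n\cdot1+(1-\frac1n)\,o$. Hence $w^2=\frac1{n^2}\cdot1+(1-\frac1{n^2})\,o$, and the two are equal by Theorem 7.2.

If $B$ is infinite, choose a bijection $\beta\colon B\times B\to B$. Integrate $q(z,\beta(z',z''))$ against $c$ in all three variables. Integrating first over $z$ gives $w$, while integrating first over $z'$ and $z''$ gives $w^2$. Commutativity yields $w=w^2$. ∎

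## 8 Conclusion and future works

Tautness axiomatises the laws of taut affine commutative monads on $\mathbf{Set}$ exactly when some set has the free subset property. The same hypothesis decides whether $\mathbf{Set}$ supports fresh names and whether it supports a faithful model of Borel probability. Proposition 3.4 and Corollary 7.3 show that completeness does not extend to all Markov categories, to sub-probability kernels, or to models that preserve the coproduct $1+1$.

Three questions remain. We have not axiomatised the laws of *all* commutative monads on $\mathbf{Set}$, which by Proposition 3.4 go beyond the gs-monoidal axioms. Our models may send functional arrows to Kleisli arrows that are not functions, and we do not know when this can be avoided. Finally, tests are naturally ordered by implication, and it would be interesting to know which preorder-enriched gs-monoidal categories in the sense of [9] admit a similar representation.

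## Appendix A: Adjoining free states

*Proof of Lemma 6.1.* The subcategory $\mathcal C_0$ contains $I$ and is closed under $\otimes$. We may take it to be strict [9, Remark 2.3]. A *selection* $Q\to P$ between lists of its objects is a wiring that discards some entries and permutes the others.

Following [11], let $\mathcal E$ have the objects of $\mathcal C_0$. An arrow $A\to B$ of $\mathcal E$ is represented by a list $P$ and an arrow $f\colon P\otimes A\to B$ of $\mathcal C_0$. Two representatives $(P,f)$ and $(P',f')$ are identified if
$$f(\sigma\otimes\mathrm{id})=f'(\sigma'\otimes\mathrm{id})\quad\text{for some selections }\sigma\colon Q\to P,\ \ \sigma'\colon Q\to P'.$$
This relation is transitive, because injections of finite sets can be amalgamated. Composition and tensor product concatenate the lists. Then $\mathcal E$ is a Markov category, and using the empty list defines a gs-monoidal functor $\mathcal C_0\to\mathcal E$. Each object $A$ acquires a state $u_A=((A),\mathrm{id}_A)$.

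An arrow $(P,\pi)$ is diagonal in $\mathcal E$ if and only if $\pi(\sigma\otimes\mathrm{id})$ is diagonal in $\mathcal C_0$ for some selection $\sigma$. Indeed, an equation $\delta\pi(\sigma'\otimes\mathrm{id})=\pi(\sigma\otimes\mathrm{id})$ makes its right side diagonal, and the converse is clear. Hence $\mathcal E$ is taut.

Suppose that $u_A$ is functional. Then some selection $Q\to(A,A)$ is diagonal in $\mathcal C_0$, which says that the two projections $A\otimes A\to A$ are equal in $\mathcal E$. Substituting $u_A$ for one input gives $u_A\,!_A=\mathrm{id}_A$. So $!_A$ is an isomorphism in $\mathcal E$.

Take as sorts the objects $A$ for which $!_A$ is not an isomorphism in $\mathcal E$. Let $\mathcal D$ be the category of lists of sorts, with the arrows of $\mathcal E$ between their tensor products. It is a taut sorted Markov category equivalent to $\mathcal E$. Let $J$ send an object to its one-element list if it is a sort, and to the empty list otherwise.

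Finally, let $f,f'\colon A\to B$ satisfy $\Gamma(Jf)=\Gamma(Jf')$. Then there are selections $\sigma,\sigma'\colon Q\to(A)$ with
$$(\mathrm{id}\otimes f)\nabla\sigma=(\mathrm{id}\otimes f')\nabla\sigma'$$
in $\mathcal C_0$. The two marginals give $\sigma=\sigma'$ and $f\sigma=f'\sigma'$. If there is an arrow $A\to A_0$, then every entry of $Q$ receives an arrow from $A$. So $\sigma$ has a section, and $f=f'$. ∎
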